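# A short proof of the Γ-limits for chirality transitions in frustrated S²-valued spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cicalese, Ruf and Solombrino showed that chirality transitions in a frustrated $S^2$-valued spin chain cost no energy at the natural scale. They also computed the cost when finitely many rotation axes are preferred, both for the chain and for the planar helical XY model. We give a short, self-contained proof of all four of their Γ-convergence theorems. It rests on an exact pointwise identity for the energy, a sampling inequality, and one blow-up argument that treats hard and soft constraints together. In the plane, the proof needs only that the vertical coupling diverges, at any rate.

## 1. Setting and result

### The model

Let $\lambda=\lambda_n\to0$ and $\delta=\delta_n\to0$ be positive. We often omit the index $n$ and always take $n$ large. Put
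$$h=\sqrt{2\delta},\qquad \varepsilon=\lambda/h,\qquad \theta=\arccos(1-\delta),$$
and **assume throughout that $\varepsilon\to0$**. Note that $2\cos\theta=2-h^2$, $\ \sin\theta/h=\cos(\theta/2)$ and $\theta/h\to1$.

Let $I=(0,1)$ and let $N=N_n$ be integers with $0\le 1-\lambda N=O(\lambda)$. A *chain* is a sequence $u_0,\dots,u_N\in S^2$ with $u_0\cdot u_1=u_{N-1}\cdot u_N$. Its *chirality* is the step function $Z_n$ on $I$ equal to
$$z_i=\frac{u_i\times u_{i+1}}h\quad\text{on }[\lambda i,\lambda(i+1)),$$
with the last value continued up to $1$. Since $|Z_n|\le1/h$, sets of measure $O(\lambda)$ contribute $O(\varepsilon)$ to its $L^1$ norm. We therefore ignore boundary cells in $L^1$ estimates.

The renormalized energy of [1], divided by $\sqrt2\lambda\delta^{3/2}$, is
$$E_n(u)=h^{-3}\sum_{i=0}^{N-2}|D_i|^2,\qquad D_i=u_{i+2}-(2-h^2)u_{i+1}+u_i .$$

Fix a finite nonempty set $Q=-Q\subset S^2$ of preferred axes, and put
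$$L=\bigcup_{q\in Q}\mathbb Rq,\qquad M=\bigcup_{q\in Q}(S^2\cap q^\perp),\qquad d=\operatorname{dist}(\cdot,Q).$$
The *hard model* is $E_n$ restricted to chains with values in $M$.

Let $G:\mathbb R^3\to[0,\infty)$ be positively zero-homogeneous and continuous away from $0$, with $\{G=0\}=L$. For $p_n\ge0$, the *soft model* is
$$F_n(u)=E_n(u)+p_n\lambda\sum_{i=0}^{N-2}G(z_i)=E_n(u)+\kappa_nh\sum_{i=0}^{N-2}G(z_i),\qquad \kappa_n=p_n\varepsilon .$$

The *planar model* is defined on arrays $(u_{i,j})_{0\le i,j\le N}$ whose rows $u_{\cdot,j}$ are chains:
$$\mathcal F_n(u)=\lambda\sum_{j=0}^{N-1}F_n(u_{\cdot,j})+\frac{J_n\lambda}{h^3}\sum_{i=0}^{N-2}\sum_{j=0}^{N-1}|u_{i,j+1}-u_{i,j}|^2 .$$
Its chirality is the step function on $\Omega=I^2$ with values $z_{i,j}=u_{i,j}\times u_{i+1,j}/h$.

As in [1], each energy is regarded as a functional of the chirality, by taking the infimum over all configurations with that chirality ($\inf\emptyset=\infty$). It thus suffices to prove lower bounds along sequences of configurations, and to construct recovery configurations.

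### The transition cost

For $v\in H^2_{\rm loc}(\mathbb R;S^2)$ write $w=v\times v'$. For $\kappa\in(0,\infty]$, with the convention $\infty\cdot0=0$, define the action
$$\mathcal A_\kappa(v)=\int_{\mathbb R}|w'|^2+(1-|w|^2)^2+\kappa G(w)\,dt .$$
Call $v$ a *profile from $a$ to $b$* if $w(-\infty)=a$ and $w(+\infty)=b$. For $a,b\in Q$, let $\sigma_\kappa(a,b)$ be the infimum of $\mathcal A_\kappa$ over these profiles. For $z\in BV(I;Q)$ with jump set $S(z)$, put
$$\Sigma_\kappa(z)=\sum_{x\in S(z)}\sigma_\kappa\big(z(x-),z(x+)\big),$$
and let $\Sigma_\kappa=\infty$ on the rest of $L^1(I;\mathbb R^3)$.

**Theorem.**

**(A) Free model.** *For every $R>1$, on $\{\|z\|_\infty\le R\}$ with the weak-∗ topology, $E_n$ Γ-converges to the functional equal to $0$ if $|z|\le1$ a.e. and to $\infty$ otherwise.*

**(B) Weak penalty.** *If $\kappa_n\to0$ and $p_n\to p\in[0,\infty]$, then $F_n$ Γ-converges in $L^1$ to the functional equal to $\int_I pG(z)$ if $|z|=1$ a.e. and to $\infty$ otherwise.*

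**(C) Strong penalty or hard constraint.** *If $\kappa_n\to\kappa\in(0,\infty]$, then $F_n$ Γ-converges in $L^1$ to $\Sigma_\kappa$. The hard model Γ-converges in $L^1$ to $\Sigma_\infty$. Moreover $\sigma_\infty(a,b)=8/3$ for $a\ne b$.*

**(D) The plane.** *If $\kappa_n\to\kappa\in(0,\infty]$ and $J_n\to\infty$, then $\mathcal F_n$ Γ-converges in $L^1(\Omega)$ to the functional equal to $\Sigma_\kappa(\zeta)$ if $z(x,y)=\zeta(x)$ and to $\infty$ otherwise.*

*In (C) and (D), sequences of bounded energy have chiralities that are precompact in $L^1$.*

### Previous results

For $S^1$-valued spins, the cost $8/3$ was derived by Cicalese and Solombrino [2]; see also [3]. The $S^2$-valued results are due to Cicalese, Ruf and Solombrino [1]. In the numbering of their arXiv version:

- (A) is Theorem 3.8.
- (B) is Theorem 3.16(i),(ii).
- (C) contains Theorem 3.12 and Theorem 3.16(iii),(iv).
- (D) contains Theorem 4.2, where $\kappa_n=1/2$ and the stronger condition $J_n\varepsilon\ge c>0$ is assumed.

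Their chain has $N=\lfloor1/\lambda\rfloor$. Their square has $N=\lceil1/\lambda\rceil-2$ after a shift by one lattice step, which does not affect $L^1$ limits. Their penalty weight is $\mu_n=2\delta_n^2\kappa_n$, and their cost $h_G$ is $\sigma_{1/2}$. The condition $p_n\lambda/\sqrt\delta\to1$ printed in Theorem 3.16(iii) gives $\kappa=1/\sqrt2$, while the cost and the proof there use $\kappa=1/2$. We treat every $\kappa$, so both normalizations are covered.

Cicalese, Reggiani and Solombrino [4] extend the hard model to a growing number of circles, through general results on constrained discrete phase-field functionals. We do not treat that extension. They quote (A) from [1], and refer to [1] for the passage to the plane, again under $J_n\varepsilon\ge c$. I know of no other proofs.

### What is new

The contribution is the proof. The weaker hypothesis in (D) is a by-product.

| Step | In [1] | Here |
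|---|---|---|
| Form of the energy | Two asymptotic inequalities, using periodicity and an a priori estimate from [2] | Pythagoras' theorem at each site (§2) |
| Zero cost | A continuum construction, then convergence of its first and second difference quotients | A direct lattice estimate (§3) |
| Recovery sequences | Smoothing of profiles and a three-stage connecting path | A cutoff, and a sampling inequality valid for every $H^2$ curve (§§4–5) |
| Hard constraint | A collinearity argument for several consecutive spins near a crossing of circles | A curve in $M$ has $v\times v'\in L$ (§6) |
| Lower bounds in (C) | Three separate arguments, one an iterated surgery on the sequence | One blow-up, which leaves the sequence unchanged and also gives compactness (§6) |
| The plane | Slicing, a diagonal argument and a Cauchy estimate | Comparison with the row of least energy (§7) |

Parts (A) and (B) need only §§2–3.

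The slowly tilted helix, the $\tanh$ profile with a pause, and the sampling step $\theta$ are ideas from [1]. The bound $8/3$ is the Modica–Mortola computation [5]. Splitting a sequence into widely separated profiles is the concentration-compactness idea of Lions [6], familiar from the study of heteroclinic orbits. No result of these papers is assumed. We use only textbook facts, including lower semicontinuity of the Γ-limsup and the fact that the derivative of an absolutely continuous function vanishes a.e. on its zero set.

## 2. The energy identity

Put
$$e_i=h^{-4}|D_i|^2,\qquad s_i=\frac{|u_{i+1}-u_i|}h,\qquad m_i=\Big(\frac{s_i^2+s_{i+1}^2}2\Big)^{1/2},$$
so that $E_n=h\sum e_i$.

**Lemma 1.** *For every chain and $0\le i\le N-2$,*
$$e_i=\Big|\frac{z_{i+1}-z_i}h\Big|^2+(1-m_i^2)^2, \tag{1}$$
$$\big|m_i-|z_i|\big|\le h(1+2\sqrt{e_i}),\qquad \big||z_i|-1\big|\le h+3\sqrt{e_i}. \tag{2}$$

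*Proof.* Since $u_l\cdot u_{l+1}=1-h^2s_l^2/2$, we have
$$u_{i+1}\times D_i=h(z_{i+1}-z_i),\qquad u_{i+1}\cdot D_i=h^2(1-m_i^2).$$
Adding the squares gives (1).

Also $|z_l|^2=s_l^2-h^2s_l^4/4$. For $l=i,i+1$ this gives
$$0\le s_l-|z_l|\le (s_l^2-|z_l|^2)^{1/2}=hs_l^2/2\le hm_i^2\le h(1+\sqrt{e_i}).$$
As $|z_{i+1}-z_i|\le h\sqrt{e_i}$, both $s_i$ and $s_{i+1}$ are within $h(1+2\sqrt{e_i})$ of $|z_i|$. So is $m_i$, which lies between them. The last inequality follows from $|m_i-1|\le|m_i^2-1|\le\sqrt{e_i}$ and $h\le1$. ∎

## 3. Proof of (A) and (B)

For (A), set $p_n=\kappa_n=0$.

**Lower bounds.** If the energy is bounded, then (2) and Cauchy–Schwarz give
$$\lambda\sum_i\big||z_i|-1\big|\le h+3\sqrt{\varepsilon E_n}\to0 .$$
So $|Z_n|\to1$ in $L^1$. Hence weak-∗ limits satisfy $|z|\le1$, and $L^1$ limits satisfy $|z|=1$. In (B), Fatou's lemma along an a.e. convergent subsequence bounds the lower limit of the penalty by $\int pG(z)$.

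**Upper bounds.** It suffices to treat $S^2$-valued step functions $z$, with values in $Q$ if $p=\infty$. In (B), these are $L^1$-dense in the set where the limit functional is finite, and the functional is continuous on that set. In (A), they are weak-∗ dense in $\{|z|\le1\}$. Indeed, on each interval of a fine partition, write the mean of $z$ as the midpoint of two unit vectors and use each on half of the interval.

Put $\omega=\sqrt{\varepsilon+\kappa_n}$ and $\ell=\varepsilon/\omega$. Then
$$\omega\to0,\qquad \ell\to0,\qquad \lambda/\ell=h\omega,\qquad p_n\ell\le\omega .$$
For each value of $z$, choose a rotation taking $\mathbf k=(0,0,1)$ to it. At each jump, join the two rotations by a fixed smooth path, rescaled to an interval of length $\ell$. This gives a smooth map $P:[0,1]\to SO(3)$ with $|P'|\le C/\ell$ and $|P''|\le C/\ell^2$. Outside the transition intervals, $P$ is locally constant and $P\mathbf k=z$. Define
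$$u_i=P_ic_i,\qquad P_i=P(\lambda i),\qquad c_i=(\cos i\theta,\sin i\theta,0).$$
Both end scalar products equal $\cos\theta$, so $u$ is a chain. Since $c_{i+2}+c_i=(2-h^2)c_{i+1}$,
$$D_i=(P_{i+2}-2P_{i+1}+P_i)c_{i+2}+(P_{i+1}-P_i)(c_{i+2}-c_i)=O(h^2\omega).$$
Only $O(\ell/\lambda)=O(1/(h\omega))$ of the $D_i$ are nonzero. Hence $E_n(u)=O(\omega)\to0$.

Next, $P_{i+1}-P_i=O(h\omega)$ gives $z_i=\cos(\theta/2)P_i\mathbf k+O(\omega)$. Thus $\|Z_n\|_\infty\le1+O(\omega)$, which is eventually less than $R$. Outside a set of measure $O(\ell)$ we have exactly $Z_n=\cos(\theta/2)z$. So $Z_n\to z$ in $L^1$ and weakly-∗, and the penalty is at most $p_n\int G(z)+O(\omega)$. This proves (A) and (B). ∎

## 4. Profiles

Let $v\in H^2_{\rm loc}(\mathbb R;S^2)$, $w=v\times v'$ and $g=v''+v$. Then $v'=w\times v$ and $|v'|=|w|$. Also $v\times g=w'$ and $v\cdot g=1-|w|^2$, which gives the continuum form of (1):
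$$\mathcal A_\kappa(v)=\int_{\mathbb R}|g|^2+\kappa G(w)\,dt. \tag{3}$$
Variation of constants gives
$$v(t+s)=v(t)\cos s+v'(t)\sin s+\int_0^s\sin(s-\tau)\,g(t+\tau)\,d\tau. \tag{4}$$

Call a profile *tame* if $w$ is constant near $-\infty$ and near $+\infty$, and in addition:

- for $\kappa<\infty$, $w\ne0$ almost everywhere;
- for $\kappa=\infty$, there is $\eta>0$ such that $v$ maps each interval of length $\eta$ into a single circle $S^2\cap q^\perp$ with $q\in Q$.

**Lemma 2.** *For distinct $a,b\in Q$, the infimum $\sigma_\kappa(a,b)$ can be taken over tame profiles, and $\sigma_\kappa(a,b)\le\sigma_\infty(a,b)=8/3$.*

*Proof.* **The case $\kappa=\infty$.** Finite action forces the continuous path $w$ to stay in $L$. It therefore passes through $0$ on its way from $a$ to $b$. With $\rho=|w|$,
$$\mathcal A_\infty(v)\ge2\int|1-\rho^2|\,|\rho'|\,dt\ge4\int_0^1(1-s^2)\,ds=\frac83 .$$
Conversely, take a unit vector $\nu$ orthogonal to $a$ and $b$. Let $q(t)=a$ for $t<0$ and $q(t)=b$ for $t\ge0$. For $\eta>0$ set
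$$\rho(t)=\min\{1,(1+\eta)\tanh((|t|-\eta)_+)\},\qquad \varphi(t)=\int_0^t\rho,\qquad v=\nu\cos\varphi+(q\times\nu)\sin\varphi .$$
This curve rests at $\nu$ on $[-\eta,\eta]$ and has $w=\rho q$, so it is a tame profile. Its action is at most
$$2\eta+4(1+\eta)^2\int_0^\infty\operatorname{sech}^4t\,dt=2\eta+\tfrac83(1+\eta)^2 .$$

**The case $\kappa<\infty$.** Clearly $\sigma_\kappa\le\sigma_\infty$. Let $v$ be a profile of finite action.

First we make $w$ constant near $+\infty$. Choose a sequence $T\to\infty$ along which $v(T)$ converges, say to $\nu$. Then $\nu\perp b$, $\ v'(T)\to b\times\nu$ and $\|g\|_{L^2(T,T+1)}\to0$. By (4), $v(T+\cdot)$ converges in $H^2(0,1)$ to
$$c(s)=\nu\cos s+(b\times\nu)\sin s .$$
Fix a smooth $\chi$ equal to $1$ near $0$ and to $0$ on $[\frac12,\infty)$, and let $y=\chi\,v(T+\cdot)+(1-\chi)c$. Replace $v(T+s)$ by $y(s)/|y(s)|$ for $s\ge0$. We have $y/|y|\to c$ in $H^2(0,1)$, hence in $C^1$. Since $c''+c=0$, $\ c\times c'=b$ and $G$ is continuous at $b$, the new piece has action $o(1)$ by (3). Do the same at $-\infty$.

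Now we delete the compact set $X=\{w=0\}=\{v'=0\}$ from the time axis. The map $\tau(t)=\int_0^t\mathbf 1_{\mathbb R\setminus X}$ translates the components of $\mathbb R\setminus X$ onto disjoint intervals, which cover $\mathbb R$ up to the null set $\tau(X)$. Define $\tilde v\in H^2_{\rm loc}$ by
$$\tilde v''\circ\tau=v''\ \text{ off }X,\qquad \tilde v(0)=v(0),\qquad \tilde v'(0)=v'(0).$$
Both $v'$ and $v''$ vanish a.e. on $X$. Integrating therefore gives $\tilde v'\circ\tau=v'$, and then $\tilde v\circ\tau=v$. So $\tilde v$ is a tame profile, with action $\mathcal A_\kappa(v)-|X|$. ∎

**Joining tame profiles.** On an interval where $w\equiv b\in Q$, the curve solves $v'=b\times v$ and runs along $S^2\cap b^\perp$ at unit speed. Any two such motions differ by a time shift, determined modulo $2\pi$.

Consequently, a tame profile ending at $b$ agrees on a long interval with a distant translate of any tame profile starting at $b$. The translation can be prescribed up to an error of $2\pi$. Joining the two curves there gives a tame profile, and the actions add. Together with Lemma 2 and $\sigma_\kappa(a,a)=0$, this yields
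$$\sigma_\kappa(a,c)\le\sigma_\kappa(a,b)+\sigma_\kappa(b,c)\qquad(a,b,c\in Q). \tag{5}$$

## 5. The upper bound in (C)

**Lemma 3 (sampling).** *Let $v\in H^2_{\rm loc}(\mathbb R;S^2)$ have $g=v''+v\in L^2(\mathbb R)$, and put $u_i=v(i\theta)$. Then*
$$E_n(u)\le\frac\theta h\int_{\mathbb R}|g|^2,\qquad \big|z_i-\cos(\theta/2)\,w(i\theta)\big|\le\frac{\theta^{3/2}}h\|g\|_{L^2}.$$

*Proof.* Adding (4) for $s=\theta$ and $s=-\theta$ gives
$$D_i=\int\psi\big(t-(i+1)\theta\big)\,g(t)\,dt,\qquad \psi(t)=\sin\big((\theta-|t|)_+\big).$$
Here $\psi\ge0$ and $\int\psi=h^2$. Also $\sum_{i\in\mathbb Z}\psi(t-i\theta)\le\theta$, because $\sin s\le s$. By Cauchy–Schwarz, $\sum|D_i|^2\le h^2\theta\int|g|^2$, which is the first claim.

For the second, use (4) with $t=i\theta$ and $s=\theta$, take the cross product with $v(i\theta)/h$, and apply Cauchy–Schwarz. ∎

Let $z\in BV(I;Q)$ have jumps $x_1<\dots<x_k$. Choose tame profiles $v^j$ from $z(x_j-)$ to $z(x_j+)$. Join their translates $v^j(\cdot-t_j)$, with $|t_j-x_j\theta/\lambda|\le2\pi$, into one curve. This is possible because $\theta/\lambda\to\infty$. If $z$ is constant, use a unit-speed rotation about $z$. Sample the curve as in Lemma 3.

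Outside windows of a fixed length around the $t_j$, the curve is an exact rotation. So both end scalar products equal $\cos\theta$, the penalty vanishes outside the windows, and $Z_n=\cos(\theta/2)z$ outside a set of measure $O(\varepsilon)$. By Lemma 3, $Z_n$ is uniformly bounded. Hence $Z_n\to z$ in $L^1$.

If $\kappa=\infty$, then for large $n$ any two consecutive spins lie on a common circle of $M$. The chain is then admissible for the hard model, and its penalty is zero.

If $\kappa<\infty$, Lemma 3 shows that the step function $t\mapsto z_{\lfloor(t+t_j)/\theta\rfloor}$ converges locally uniformly to $w^j$. This limit is nonzero a.e., and $G$ is bounded and continuous away from $0$. By dominated convergence, the penalty tends to $\kappa\sum_j\int G(w^j)$.

In both cases, Lemma 3 and (3) bound the upper limit of the energy by $\sum_j\mathcal A_\kappa(v^j)$. Taking the infimum over tame profiles shows that the Γ-limsup is at most $\Sigma_\kappa(z)$. ∎

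## 6. Compactness and the lower bound in (C)

In the soft model put $f_i=e_i+\kappa_nG(z_i)$. In the hard model put $f_i=e_i$, $F_n=E_n$ and $\kappa=\infty$. In both cases $F_n=h\sum f_i$.

Consider a sequence of chains along which $F_n$ has a finite limit. It suffices to find a subsequence and a function $z$ such that
$$Z_n\to z\ \text{ in }L^1,\qquad \Sigma_\kappa(z)\le\lim F_n .$$

### Local limits

We work in the variable $t=x/\varepsilon\in[0,T_n]$, where $T_n=(N-1)h\to\infty$. Let $v_n$ and $w_n$ be the piecewise affine functions with values $u_i$ and $z_i$ at $t=ih$. Let $\bar w_n,\bar m_n,\bar f_n$ be the step functions with values $z_i,m_i,f_i$ on $[ih,(i+1)h)$. Then
$$v_n\times v_n'=\bar w_n,\qquad |v_n'|\le\sqrt2\,\bar m_n,\qquad F_n=\int_0^{T_n}\bar f_n .$$
By (1),
$$\bar f_n=|w_n'|^2+(1-\bar m_n^2)^2+\kappa_nG(\bar w_n),$$
with the last term absent in the hard model. In particular $\int|w_n'|^2\le C$ and $e_i\le C/h$. Using (2), we obtain
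$$|w_n(t)-w_n(s)|\le C|t-s|^{1/2},\qquad \|w_n-\bar w_n\|_\infty+\big\|\bar m_n-|w_n|\big\|_\infty\le C\sqrt h. \tag{6}$$
Every unit interval in $[0,T_n]$ contains a point where $\bar f_n\le C$. By (2) and (6), the $w_n$ are therefore uniformly bounded, and the $v_n$ are uniformly Lipschitz.

**Lemma 4.** *Let $\Lambda$ be $[0,1]$ or $\mathbb R$. Suppose that every compact interval $\Lambda'\subset\Lambda$ satisfies $t_n+\Lambda'\subset[0,T_n]$ for large $n$. Along a subsequence, $w_n(t_n+\cdot)$ converges locally uniformly to $w=v\times v'$ for some $v\in H^2_{\rm loc}(\Lambda;S^2)$. For every such $\Lambda'$,*
$$\int_{\Lambda'}|w'|^2+(1-|w|^2)^2+\kappa G(w)\,dt\le\liminf_n\int_{t_n+\Lambda'}\bar f_n .$$
*In the hard model, $w$ takes values in $L$.*

*Proof.* By Arzelà–Ascoli, a subsequence of the translates of $v_n$ and $w_n$ converges locally uniformly to some $v$ and $w$. Their derivatives converge weakly in $L^2_{\rm loc}$. Thus $|v|=1$ and $v\times v'=w\in H^1_{\rm loc}$. Since $v'=w\times v$, we get $v\in H^2_{\rm loc}$.

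In the soft model, the inequality follows from (6), weak lower semicontinuity and Fatou's lemma, because $G$ is continuous wherever it is positive.

In the hard model, $v$ takes values in $M$, so the finitely many sets $\{v\cdot q=0\}$, $q\in Q$, cover $\Lambda$. Almost everywhere on such a set, $v'\cdot q=0$ too, and so $v\times v'\in\mathbb Rq$. By continuity, $w\in L$ everywhere. The term $\kappa G(w)$ vanishes, and the inequality follows as before. ∎

In the hard model it follows that $\max_i\operatorname{dist}(z_i,L)\to0$. Otherwise, apply Lemma 4 to unit intervals containing offending sites.

### Being far from $Q$ costs energy

For each $\eta>0$ there is $C_\eta$ such that, for large $n$ and $0\le i\le N-2$,
$$d(z_i)\ge\eta\quad\Longrightarrow\quad d(z_i)\le C_\eta f_i. \tag{7}$$
Indeed, by compactness there is $\gamma>0$ such that $d(z_i)\ge\eta$ implies
$$\big||z_i|-1\big|\ge\gamma\qquad\text{or}\qquad\min\{G(z_i),\operatorname{dist}(z_i,L)\}\ge\gamma .$$
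In the first case, (2) bounds $e_i$ below. The second case gives $f_i\ge\kappa_n\gamma$ in the soft model, and does not occur for large $n$ in the hard model. So $f_i$ is bounded below by a positive constant. Since $d(z_i)\le3+3\sqrt{f_i}$ by (2), we get (7). In the soft model this argument applies to all chains, without any energy bound.

In particular, $\lambda\sum d(z_i)\le\eta+C_\eta\varepsilon F_n$ for every $\eta$ and large $n$. Therefore
$$d(Z_n)\to0\quad\text{in }L^1. \tag{8}$$

### Splitting into profiles

Fix $r>0$ such that distinct points of $Q$ are more than $4r$ apart, and let $B_n=\{t:d(w_n(t))\ge r\}$. By (6) and (7), the integral of $\bar f_n$ over the $\frac12$-neighbourhood in $[0,T_n]$ of any point of $B_n$ is at least a fixed positive constant. So a maximal $1$-separated subset of $B_n$ has boundedly many points.

Add $0$ and $T_n$ to this subset. Pass to a subsequence along which the number of points is constant and each gap between consecutive points converges in $[0,\infty]$. Group together the points that stay at bounded distance, and keep one from each group, including $0$ and $T_n$. We obtain a constant $K$ and points
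$$0=t_n^0<t_n^1<\dots<t_n^{k+1}=T_n,\qquad t_n^{j+1}-t_n^j\to\infty,\qquad B_n\subset\bigcup_j(t_n^j-K,t_n^j+K).$$
On each interval $[t_n^j+K,\,t_n^{j+1}-K]$, the continuous function $w_n$ stays within $r$ of a single point $b_j\in Q$. Along a further subsequence, $b_j$ is independent of $n$ and $\varepsilon t_n^j\to x_j$.

Define $z=b_j$ on $(x_j,x_{j+1})$, where some of these intervals may be empty. For $x\in(x_j,x_{j+1})$ and large $n$, the point of $Q$ nearest to $Z_n(x)$ is $b_j$. Since $Z_n$ is uniformly bounded, (8) gives $Z_n\to z$ in $L^1$. This proves compactness.

For $1\le j\le k$, apply Lemma 4 at $t_n^j$ with $\Lambda=\mathbb R$. The limit curve $v^j$ has finite action, and $w^j$ is uniformly continuous by (6). The potential $(1-|w|^2)^2+\kappa G(w)$ is bounded away from zero on each set $\{d\ge\eta\}$. Hence $d(w^j(t))\to0$ as $|t|\to\infty$. Moreover, $w^j$ is within $r$ of $b_{j-1}$ for $t\le-K$, and within $r$ of $b_j$ for $t\ge K$. So $v^j$ is a profile from $b_{j-1}$ to $b_j$.

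Windows of any fixed length around the $t_n^j$ are eventually disjoint. Sum the inequalities of Lemma 4 over these windows, and let the length tend to infinity:
$$\lim F_n\ \ge\ \sum_{j=1}^k\mathcal A_\kappa(v^j)\ \ge\ \sum_{j=1}^k\sigma_\kappa(b_{j-1},b_j)\ \ge\ \Sigma_\kappa(z).$$
The last step uses (5) where several $x_j$ coincide. This proves (C). ∎

## 7. Proof of (D)

For the upper bound, copy a recovery chain from (C) into every row.

For compactness and the lower bound, suppose that $\mathcal F_n$ has a finite limit along a sequence of arrays. Among the rows $0\le j\le N-1$, choose one of least energy. Its energy is at most $\mathcal F_n/(\lambda N)$. By (C), along a subsequence its chirality converges in $L^1(I)$ to some $\zeta\in BV(I;Q)$ with
$$\Sigma_\kappa(\zeta)\le\lim\mathcal F_n .$$
It remains to show that $Z_n(x,y)\to\zeta(x)$ in $L^1(\Omega)$.

We use only the indices $0\le i\le N-3$ and $0\le j\le N-1$, which discards a strip of area $O(\lambda)$. Let $\Delta$ denote the difference between consecutive rows in this range.

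The horizontal energy gives $\lambda^2\sum f_{i,j}\le C\varepsilon$. By (7), it follows that $d(Z_n)\to0$ in $L^1(\Omega)$ and
$$\lambda^2\,\#\{(i,j):d(z_{i,j})\ge r\}\le C\varepsilon .$$
Since $h|\Delta z_{i,j}|\le|\Delta u_{i,j}|+|\Delta u_{i+1,j}|$, the vertical energy gives
$$\sum|\Delta z_{i,j}|^2\le\frac C{J_n\varepsilon}.$$

Choose a bounded Lipschitz map $\Phi:\mathbb R^3\to\mathbb R^3$ equal to $q$ on the ball of radius $2r$ about each $q\in Q$. Then $\Phi(a)=\Phi(b)$ whenever $d(a)<r$ and $|a-b|<r$. Hence, for all $a,b\in\mathbb R^3$,
$$|\Phi(a)-\Phi(b)|\le C|a-b|\,\mathbf 1_{\{d(a)\ge r\}}+C|a-b|^2 .$$
Cauchy–Schwarz and the two bounds above give
$$\lambda\sum_{i,j}|\Delta\Phi(z_{i,j})|\le C\sqrt\varepsilon\,\frac1{\sqrt{J_n\varepsilon}}+\frac{C\lambda}{J_n\varepsilon}=\frac C{\sqrt{J_n}}+\frac{Ch}{J_n}\to0 .$$

The left side bounds the $L^1$ distance between any two rows of $\Phi(Z_n)$. On the chosen row, $\Phi(Z_n)$ converges to $\Phi(\zeta)=\zeta$. So $\Phi(Z_n)\to\zeta(x)$ in $L^1(\Omega)$.

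Finally, $\Phi-\mathrm{id}$ is Lipschitz and vanishes on $Q$, so $|Z_n-\Phi(Z_n)|\le C\,d(Z_n)\to0$ in $L^1(\Omega)$. This proves (D). ∎

## References

1. M. Cicalese, M. Ruf, F. Solombrino, *Chirality transitions in frustrated $S^2$-valued spin systems*, Math. Models Methods Appl. Sci. 26 (2016), 1481–1529. arXiv:1503.04995.
2. M. Cicalese, F. Solombrino, *Frustrated ferromagnetic spin chains: a variational approach to chirality transitions*, J. Nonlinear Sci. 25 (2015), 291–313. arXiv:1312.5573.
3. G. Scilla, V. Vallocchia, *Chirality transitions in frustrated ferromagnetic spin chains: a link with the gradient theory of phase transitions*, J. Elasticity 132 (2018). arXiv:1612.07262.
4. M. Cicalese, D. Reggiani, F. Solombrino, *From discrete to continuum in the helical XY-model: emergence of chirality transitions in the $S^1$ to $S^2$ limit*, Interfaces Free Bound., doi:10.4171/IFB/561. arXiv:2412.15994.
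5. L. Modica, S. Mortola, *Un esempio di Γ-convergenza*, Boll. Un. Mat. Ital. B (5) 14 (1977), 285–299.
6. P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 1*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 109–145.
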